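\documentclass[prl,nofootinbib,amsmath,amssymb,aps,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{slashed}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\customsection}[1]{\vspace{10pt}\noindent\textbf{#1}\vspace{5pt}}

\begin{document}

\title{Distinguishing a Majorana Heavy Neutrino from General Dirac Theories\\ at Future Lepton Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Dirac sterile neutrino can reproduce the two rapidity peaks expected of a Majorana one at a lepton collider. We propose to measure the width of the second peak instead. We prove a sharp bound on this width for tree-level theories that conserve lepton number, with arbitrary couplings. At high energy, such a theory can imitate the Majorana width only if the Compton wavelengths of its dilepton bosons add up to that of the $W$ boson. The test needs one tagged charged lepton. In our benchmarks, 3 to 15 background-free events in the second peak exclude a whole class of Dirac theories at $5\sigma$.
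\end{abstract}

\maketitle

\customsection{Introduction}

A neutral fermion may coincide with its antiparticle~\cite{Majorana}, unless it carries a conserved charge such as lepton number. No elementary fermion of this kind has been identified. Finding one would show that lepton number is not a symmetry of nature.

Models of neutrino mass provide candidates in the form of heavy sterile neutrinos (SNs). They are Majorana fermions in the simplest seesaw model~\cite{Minkowski}, and they combine into Dirac fermions when lepton number is restored~\cite{MV}. Multi-TeV lepton colliders can produce an SN together with a light neutrino for squared mixings down to about $10^{-6}$~\cite{LLL,Kwok}. The light neutrino escapes, so lepton number violation (LNV) has to be inferred from kinematics.

A Majorana fermion is produced symmetrically in the forward and backward directions~\cite{Petcov}. This fact underlies tests based on production angles~\cite{dAAS,Hernandez}, hemisphere counts~\cite{MM} and multivariate classifiers~\cite{Kwok,Mekala}, and it has recently been applied to seesaw models with several SNs~\cite{OP}. Cao, Cheng and Liu~\cite{CCL} observed that the rapidity of the reconstructed $\ell^-W^+$ pair has one sharp peak for a Dirac SN and two for a Majorana SN. They found that about $10^2$ events separate the two cases. In all these collider studies, the Dirac alternative interacts only through neutrino mixing. A second peak then excludes that one model, which falls short of establishing LNV.

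In this work, we remove the restriction to mixing. We first show that a lepton-number-conserving operator at about $16\tev$ reproduces both Majorana peak counts. We then show what a Dirac theory cannot reproduce. The second Majorana peak has a transverse-momentum width of order $m_W$, because it comes from $W$ exchange. If lepton number is conserved, a boson exchanged in the same channel must carry two units of it. We call such a boson a dilepton. We prove that no interference among dileptons and contact terms can make the peak narrower than an explicit limit, Eq.~\eqref{eq:main}, in which the couplings do not appear. A second bound, Eq.~\eqref{eq:tower}, covers arbitrarily many heavy bosons with bounded couplings.

The possibility that a Dirac fermion imitates a Majorana fermion has been studied for three-body decays~\cite{dG}. There the Dirac hypothesis cannot be excluded without independent knowledge of the interaction. In production, we need to know only the spectrum of exchanged bosons, and a lower limit on their masses and an upper limit on their number are enough. Identifying an exchanged particle from its nearby pole is an old idea~\cite{CL}. Classical bounds on diffraction peaks~\cite{MacM,SR} rely on unitarity and apply to elastic scattering. Ours applies to an inelastic process and follows from an inequality for rational functions, which we prove in the Appendix. All results below are analytic.

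\customsection{Double Peak without Lepton Number Violation}

Consider $\ell^-(p_1)\ell^+(p_2)\to N(p_N)X(k)$ followed by $N\to\ell'^-W^+$. Here $N$ is a narrow spin-$1/2$ resonance and $X$ is any massless invisible spin-$1/2$ fermion. The beams are massless and unpolarized. With $\theta_N$ measured from the $\ell^-$ beam, we define
\begin{equation}
Q\equiv-u=2p_1\!\cdot k=\frac{\Delta}{2}(1+\cos\theta_N),\quad \Delta=s-m_N^2 .
\end{equation}
The transverse momentum and rapidity of $N$ are
\begin{equation}
p_T^2=\frac{Q(\Delta-Q)}{s},\qquad y_N=\frac12\log\frac{m_N^2+Q}{s-Q}.
\end{equation}
The backward hemisphere is $Q<\Delta/2$, and there $p_T$ determines $Q$.

For the coupling $(g/\sqrt2)\,U\bar\ell_L\slashed{W}^-N+\text{h.c.}$, $W$ exchange gives the Majorana cross section
\begin{align}
\frac{\dd\sigma_M}{\dd Q}&=\frac{g^4|U|^2}{64\pi s^2}\big[f_{m_W}(Q)+f_{m_W}(\Delta-Q)\big],\label{eq:maj}\\
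f_M(Q)&=\frac{(s-Q)(\Delta-Q)}{(Q+M^2)^2}.\nonumber
\end{align}
We omit the common branching ratio. The first term is the backward, lepton-number-violating peak. A Dirac SN with mixing alone has only the second term. The fraction of backward Majorana events with $Q<Q_0$ is
\begin{equation}
\epsilon=\frac{Q_0}{Q_0+m_W^2}.\label{eq:eps}
\end{equation}
Corrections to Eq.~\eqref{eq:eps}, including $Z$ exchange, are of order $m_W^2/\Delta$ up to a logarithm, and we neglect them.

Now let $N$ be a Dirac fermion. Add a light right-handed neutrino and the gauge-invariant operator~\cite{LiaoMa}
\begin{equation}
\frac{1}{\Lambda^2}(\bar L\gamma^\mu L)(\bar N_R\gamma_\mu\nu_R)+\text{h.c.},\label{eq:op}
\end{equation}
where $L$ is the doublet of the beam flavor. The operator conserves lepton number. It does not interfere with $W$ exchange, because $X$ is a different particle, and it contributes
\begin{equation}
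\frac{\dd\sigma}{\dd Q}=\frac{(s-Q)(\Delta-Q)}{16\pi s^2\Lambda^4}.\label{eq:contact}
\end{equation}
Its rapidity distribution is proportional to $(m_N^2+Q)(s-Q)^2(\Delta-Q)$. This is largest at the backward endpoint whenever $m_N^2/s>1-1/\sqrt2$, so the Dirac SN then has two maxima at the Majorana positions.

The likelihood of Ref.~\cite{CCL} uses only the counts within $0.1$ of $y_N=\pm\frac12\log(s/m_N^2)$. These windows are $Q<Q_w$ and $\Delta-Q<Q_w$, with
\begin{equation}
Q_w=\frac{(e^{0.2}-1)\,m_N^2}{1+e^{0.2}m_N^2/s}.
\end{equation}
Take $\sqrt s=3\tev$ and $m_N=2\tev$, so that $Q_w=0.574\tev^2$. Then $\int_0^{Q_w}f_{m_W}\dd Q=6.84\times10^3\tev^2$. The numerator of Eq.~\eqref{eq:contact} integrates to $23.6\tev^6$ in the backward window and $0.7\tev^6$ in the forward one. The two counts are equal for
\begin{equation}
\Lambda\simeq16.5\tev\,\big(10^{-6}/|U|^2\big)^{1/4}.
\end{equation}
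Rescaling $U$ and $\Lambda^{-2}$ together gives any overall rate. This Dirac theory thus has the same two-bin likelihood as a Majorana SN.

The imitation can be made closer. Replace the operator by the exchange of a charged vector dilepton $Y$ of mass $M$, coupled to $\overline{\nu_R^c}\gamma^\mu\ell_L$ and $\overline{N_R^c}\gamma^\mu\ell_L$. Its amplitude has the same spinor structure as the LNV amplitude. It therefore gives $f_M(Q)$ in place of $f_{m_W}(Q)$, with the same $N$ polarization and decay distributions. Only the width of the peak is left to tell the two apart.

\customsection{Majorana Signal from Peak Width}

We now consider any tree-level theory that conserves lepton number. The decay fixes the lepton number of $N$ to be $+1$, and that of $X$ is then $-1$. A $t$-channel boson, such as the $W$, carries no lepton number and gives a pole at $Q\ge\Delta$. A $u$-channel boson is a dilepton and gives a pole at $Q=-M_i^2$. Let there be $n_t$ and $n_u$ such poles, at positions $q_i$. At fixed $s$, the spin-summed cross section has the form
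\begin{equation}
\rho(Q)\equiv\frac{\dd\sigma}{\dd Q}=\frac{p(Q)}{\prod_{i=1}^{n_t+n_u}(Q-q_i)^2},\label{eq:rational}
\end{equation}
where the polynomial $p$ is nonnegative in the physical region. Let $j\ge0$ be an integer such that $\rho=O(Q^{2j-2})$ at large $Q$, and put $d=n_t+n_u+j$. Then $\deg p\le2d-2$.

The value $j=2$ covers all dimension-six four-fermion operators, together with all exchanges of spin 0 or 1 through renormalizable or dipole vertices. To see this, note that each term of the spin sum contains at most one momentum per external fermion and one per dipole vertex. Four momenta give at most $Q^2$. The two possible dipoles in a $t$- or $u$-channel diagram add at most one power of $Q$, which its propagator removes. The longitudinal part of a vector propagator vanishes on the massless current. An $s$-channel momentum brings no $Q$ dependence, so any number of $s$-channel bosons is allowed. Operators of higher dimension only raise $j$.

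Choose $0<Q_0<Q_1<\Delta$ and define the range
\begin{equation}
R=\frac{n_t+j}{\sqrt{Q_1}}+\sum_{i=1}^{n_u}\sqrt{\frac1{M_i^2}+\frac1{Q_1}}\;.\label{eq:R}
\end{equation}
Our main result is that, for all values of the couplings,
\begin{equation}
\boxed{\;\frac{\sigma(Q<Q_0)}{\sigma(Q<Q_1)}\le\beta\equiv1-\Big(1-\frac{Q_0}{Q_1}\Big)^{R^2Q_1}\;}\label{eq:main}
\end{equation}
Since $R^2Q_1\ge1$, we also have $\beta\le R^2Q_0$.

The proof uses the following inequality from the Appendix. Let $a_1,\dots,a_d>0$, and let $\tilde p\ge0$ on $[0,\infty)$ be a polynomial of degree at most $2d-2$. Then $\tilde\rho(\xi)=\tilde p(\xi)/\prod_k(\xi+a_k)^2$ satisfies
\begin{equation}
\tilde\rho(0)\le\Big(\sum_{k=1}^d a_k^{-1/2}\Big)^2\int_0^\infty\tilde\rho(\xi)\,\dd\xi .\label{eq:lemma}
\end{equation}

Fix $Q\in[0,Q_1)$ and write $D=Q_1-Q$. The substitution $Q'=Q+\xi/(1+\xi/D)$ maps $[0,\infty)$ onto $[Q,Q_1)$, with unit Jacobian at $\xi=0$. It gives
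\begin{equation}
Q'-q_i=(Q-q_i)\frac{1+\xi/a_i}{1+\xi/D},\quad \frac1{a_i}=\frac1D+\frac1{Q-q_i}.
\end{equation}
Collecting the powers of $1+\xi/D$ turns $\rho(Q')\dd Q'$ into $\tilde\rho(\xi)\dd\xi$ of the required form, with these $a_i$ and with $j$ further values $a_k=D$. For a $t$-channel pole, $0<1/a_i<1/D$. For a dilepton,
\[
0<\frac1{a_i}\le\frac{Q_1}{D}\Big(\frac1{Q_1}+\frac1{M_i^2}\Big).
\]
Hence $(\sum_k a_k^{-1/2})^2\le R^2Q_1/D$. With $S(Q)=\int_Q^{Q_1}\rho\,\dd Q'$, Eq.~\eqref{eq:lemma} becomes
\begin{equation}
-S'(Q)\le\frac{R^2Q_1}{Q_1-Q}\,S(Q).
\end{equation}
Thus $S(Q)(1-Q/Q_1)^{-R^2Q_1}$ is nondecreasing. Comparing $Q=0$ with $Q=Q_0$ proves Eq.~\eqref{eq:main}.

The Majorana fraction in Eq.~\eqref{eq:eps} violates the bound whenever $Q_0+m_W^2<1/R^2$. At high energy, $R$ approaches $\sum_i1/M_i$. A Dirac theory can therefore imitate the second peak only if the Compton wavelengths of its dileptons add up to at least $1/m_W$.

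The constant $R^2$ cannot be lowered. Let production be dominated by vector dileptons whose two currents have opposite chirality. The spin sum is then proportional to $(p_1\cdot p_2)(k\cdot p_N)$, which is independent of $Q$. So $\rho\propto|\sum_ic_i/(Q+M_i^2)|^2$ with free couplings $c_i$, and $n_t=j=0$. The Appendix shows that, for every set of distinct masses, suitable $c_i$ give $\rho(0)/S(0)\ge R^2/2$. This ratio tends to $R^2$ as the masses approach a common value.

Each boson adds at least $Q_1^{-1/2}$ to $R$, so Eq.~\eqref{eq:main} weakens when there are very many of them. Their number becomes irrelevant if their couplings are bounded. Suppose that the $t$- and $u$-channel vertices are renormalizable, that the contact terms have dimension six, and that $Q_1\le\min(\Delta/2,M_i^2)$ for all dileptons. Let $\sigma_i$ be the cross section in $Q<Q_1$ from the $i$th $t$- or $u$-channel diagram alone, and put $\sqrt{\sigma_*}=\sum_i\sqrt{\sigma_i}$. Then for every integer $r\ge2$,
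\begin{align}
\sigma(Q<Q_0)\le{}&(r+1)^2\frac{Q_0}{Q_1}\nonumber\\
&\times\Big[\sqrt{\sigma(Q<Q_1)}+\frac{2\sqrt{\sigma_*}}{T_r(3)}\Big]^2,\label{eq:tower}
\end{align}
where $T_r$ is the Chebyshev polynomial. Since $T_r(3)\simeq\frac12(5.83)^r$, large cancellations cost only a logarithm.

To prove this, put $h(Q)=T_r(2Q/Q_1-1)$. Then $|h|\le1$ on $[0,Q_1]$, and $|h(q_i)|\ge T_r(3)$ at every pole. Write the amplitude as $A=\tilde A+B$, where
\[
B=\sum_iA_i\,\frac{h(Q)}{h(q_i)}
\]
and the $A_i$ are the $t$- and $u$-channel diagrams. All poles cancel in $\tilde A$, and its spin-summed square is a polynomial of degree at most $2r$. Let $\|\cdot\|_{0}$ and $\|\cdot\|_{1}$ be the square roots of the cross sections below $Q_0$ and $Q_1$, and put $\beta_r=(r+1)^2Q_0/Q_1$. Equation~\eqref{eq:main} with $j=r+1$ gives $\|\tilde A\|_0\le\sqrt{\beta_r}\|\tilde A\|_1$. A single diagram has one pole and $j=1$, so $R^2Q_1\le(1+\sqrt2)^2<9$ and $\|A_i\|_0\le\sqrt{\beta_r}\|A_i\|_1$. It follows that $\|B\|_1\le\sqrt{\sigma_*}/T_r(3)$ and $\|B\|_0\le\sqrt{\beta_r\sigma_*}/T_r(3)$. The triangle inequality,
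\[
\|A\|_0\le\sqrt{\beta_r}\,(\|A\|_1+\|B\|_1)+\|B\|_0,
\]
then gives Eq.~\eqref{eq:tower}.

Both bounds hold in mirror image for $\ell'^+W^-$, so the two charges can be pooled. They also extend to nonstandard lepton numbers~\cite{KM}. Let $N$ have charge $c_N\neq0$ under any conserved $U(1)$, shifted by electric charge so that the $W$ is neutral. Exchange of a $W$ in the $t$ channel requires the beam lepton to have charge $c_N$, while exchange in the $u$ channel requires $-c_N$. The bounds then apply to a hemisphere without the $W$ pole, with the $M_i$ now the masses of the new charged bosons in that channel. A violation in both hemispheres, in one decay channel, excludes every such $U(1)$.

\customsection{Estimated Sensitivity}

We now turn the bounds into a counting test at 3 and 10 TeV muon colliders. We take $Q_1=\Delta/2$ and $Q_0=4m_W^2$, so that $\epsilon=0.8$. The inner window $Q<Q_0$ corresponds to $p_T\lesssim150\gev$.

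First suppose that there is no background and that the efficiency is uniform. In any Dirac theory obeying Eq.~\eqref{eq:main}, the probability that at least $n_0$ of $n$ backward events fall in the inner window satisfies
\begin{equation}
P\le\binom{n}{n_0}\beta^{\,n_0}.\label{eq:binom}
\end{equation}
No large-sample approximation is involved. Table~\ref{tab} lists outcomes for which $P$ is below the $5\sigma$ value $P_5=2.87\times10^{-7}$. Class I contains mixing and all dimension-six interactions, so $n_t=1$, $n_u=0$ and $j=2$. Class II adds one dilepton of any mass above $1\tev$.

\begin{table}[b]
\caption{Background-free $5\sigma$ tests at tree level, with $m_W=80.4\gev$. Energies are in TeV. The power is the probability that a Majorana SN gives at least $n_0$ inner events out of $n$. The last column is the limit in Eq.~\eqref{eq:lower}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
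$\sqrt s,\,m_N$ & Class & $R^2Q_1$ & $\beta$ & $n_0/n$ & $10^7P$ & Power & $n_{\min}$\\\hline
3, 1 & I & 9 & 0.057 & 6/7 & 2.3 & 0.58 & 2.0\\
3, 1 & II & 27.4 & 0.163 & 12/15 & 1.6 & 0.65 & 2.9\\
10, 5 & I & 9 & 0.0062 & 3/3 & 2.4 & 0.51 & 1.5\\
10, 5 & II & 84.7 & 0.057 & 6/7 & 2.3 & 0.58 & 2.9
\end{tabular}
\end{ruledtabular}
\end{table}

There is a limit to what any analysis can achieve. Compare the Majorana SN with the $Y$ model, adjusted to give the same rate for each of the two terms in Eq.~\eqref{eq:maj}. The forward components are identical, and so are the decay distributions at fixed $Q$. For an event of the backward component, the likelihood ratio is largest at $Q=0$, where it is
\begin{equation}
\frac{M^4}{m_W^4}\frac{\int_0^\Delta f_M\,\dd Q}{\int_0^\Delta f_{m_W}\dd Q}\le\lambda\equiv\frac{M^2(\Delta+m_W^2)}{m_W^2(\Delta+M^2)}.
\end{equation}
The inequality holds because the common numerator of the two $f$'s decreases with $Q$ while $f_M/f_{m_W}$ increases. Dropping that numerator can only raise the ratio of the integrals. With $n$ such events, a $5\sigma$ test has power at most $P_5\lambda^n$. Power $1/2$ therefore requires
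\begin{equation}
n\ge n_{\min}=\frac{\log(1/2P_5)}{\log\lambda}.\label{eq:lower}
\end{equation}
The operator in Eq.~\eqref{eq:op} corresponds to $M\to\infty$. Our counting test is within a factor of about 2 to 5 of this limit. As $M\to m_W$ the limit diverges, so no test can dispense with an assumption on the dilepton masses.

Next we include Standard Model backgrounds. Let $n_0$ and $n_1$ be the Poisson counts in $Q<Q_0$ and $Q_0<Q<Q_1$, with known background means $b_0$ and $b_1$. These can be taken from the sidebands of the $\ell'W$ mass. The signal means of a Dirac theory obey $s_0\le\gamma s_1$, with $\gamma=\beta/(1-\beta)$. For any $0<\kappa<1/\gamma$ fixed in advance, the mean of $(1+\kappa)^{n_0}(1-\kappa\gamma)^{n_1}$ is
\[
e^{\kappa(s_0+b_0)-\kappa\gamma(s_1+b_1)}\le e^{\kappa(b_0-\gamma b_1)}.
\]
Markov's inequality then gives a valid $p$-value,
\begin{equation}
P=(1+\kappa)^{-n_0}(1-\kappa\gamma)^{-n_1}e^{\kappa(b_0-\gamma b_1)}.\label{eq:pval}
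\end{equation}
If the inner efficiency can exceed the outer one by some factor, $\gamma$ is multiplied by that factor. A bounded measurement error is handled by evaluating $\beta$ at the largest true $Q_0$ that can enter the inner window, and at a $Q_1$ below which no event can leave the sample.

When the background dominates, $n_0-\gamma n_1$ is Gaussian with variance $b_0+\gamma^2b_1$. Each backward Majorana event raises its mean by $(\epsilon-\beta)/(1-\beta)$. The number of such events needed for $5\sigma$ is
\begin{equation}
5\,\frac{1-\beta}{\epsilon-\beta}\sqrt{b_0+\gamma^2b_1}\le6.6\sqrt{b_0+\gamma^2b_1}
\end{equation}
for every row of Table~\ref{tab}. Merely observing a second peak takes $5\sqrt{b_w}$ events, where $b_w$ is the background in the backward window of Ref.~\cite{CCL}. Our inner window lies inside that one, so $b_0\le b_w$. As long as $\gamma^2b_1\le b_w-b_0$, excluding the whole class costs at most about $30\%$ more events than observing the peak. We have not computed $b_0$ and $b_1$. The entries of Table~\ref{tab} should therefore not be compared directly with the $10^2$ events of Ref.~\cite{CCL}, which include backgrounds.

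Equation~\eqref{eq:tower} can be used in the same way. Take $\sqrt s=10\tev$, $m_N=5\tev$, a luminosity of $10\,\mathrm{ab}^{-1}$ and $Q_1=(5\tev)^2$. Allow any number of dileptons above $5\tev$ and any number of $t$-channel bosons. A diagram with chiral vertices and coupling product $c_i$ has a spin-summed squared numerator of at most $4|c_i|^2s^2$, so $\sigma_i\le|c_i|^2/(16\pi Q_1)$. For $\sum_i|c_i|\le4\pi$, $\sigma_*$ corresponds to at most $4.9\times10^8$ events. With $T_7(3)=114243$, we find
\[
s_0\le0.0662\,(\sqrt{s_0+s_1}+0.39)^2 .
\]
Using $(a+b)^2\le\frac32a^2+3b^2$, this implies $s_0\le0.111s_1+0.034$. The constant acts as an addition to $b_0$ in Eq.~\eqref{eq:pval}. With no other background and $\kappa=7$, ten inner and three outer events give $P\simeq1.1\times10^{-7}$. A Majorana SN does at least this well in $75\%$ of samples with 13 backward events.

Finally, initial-state radiation can move the forward $W$ peak of a Dirac SN into the backward hemisphere without changing its $p_T$. Suppose that the $\ell^-$ keeps a momentum fraction $z$, and put $\tau=m_N^2/s$. A forward-peak event then has $E+p_z=z\sqrt s$ and $x\equiv(E-p_z)/\sqrt s=\tau/z$. By Eq.~\eqref{eq:maj}, its cross section is proportional to $1-\tau/z$. At first order in the leading logarithm~\cite{KF}, the fraction of the peak with $z<z_m$ is
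\begin{equation}
\eta=\frac{\alpha}{2\pi}\log\frac{s}{m_\ell^2}\int_\tau^{z_m}\dd z\,\frac{1+z^2}{1-z}\,\frac{1-\tau/z}{1-\tau}.
\end{equation}
The backward hemisphere corresponds to $z_m=\sqrt\tau$. This gives $\eta=3.8\times10^{-3}$ and $5.4\times10^{-3}$ for our 3 and 10 TeV benchmarks. The tree-level estimates of Ref.~\cite{MM} are $7\times10^{-5}$ and $9\times10^{-6}$, so radiation is the dominant source of wrong-hemisphere Dirac events.

These events are removed from the inner window by also requiring $x>0.95$, which every tree-level inner event satisfies. Then $z_m=\tau/0.95$, and $\eta$ drops to $4.6\times10^{-6}$ and $1.7\times10^{-5}$. At most $0.12\%$ and $0.31\%$ of the migrated events pass, which is below $\beta$ in every row of Table~\ref{tab}. They therefore do not spoil the test. The cut moves up to about $12\%$ of the Majorana events out of the inner window, an effect not included in the table.

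\customsection{Conclusion}

In this work, we have shown that two rapidity peaks do not by themselves establish the Majorana nature of an SN, and that the width of the second peak can. Lepton number conservation limits this width through the masses of the exchanged dileptons, whatever their couplings, and the limit is sharp. The test uses the same single-lepton events as peak counting. It extends the conclusion from the exclusion of one Dirac model to the exclusion of all dimension-six interactions and of dilepton bosons well above the weak scale.

The bounds are tree-level statements about two-body production. We have estimated the radiative migration of the $W$ peak, but have not treated loop corrections or radiative return to a new resonance just above $m_N$. The backgrounds and efficiencies in the two $p_T$ windows remain to be determined by a detector study.

\customsection{Appendix: Proof of Eq.~\eqref{eq:lemma}}

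For equal $a_k$, Eq.~\eqref{eq:lemma} reduces to the classical Luk\'acs inequality for polynomials~\cite{Szego}. Other inequalities for rational functions with a sum over poles are given in Refs.~\cite{CD,KNT}. We are not aware of an earlier statement of this one.

Both sides are continuous in the $a_k$, so we may take them distinct. A polynomial nonnegative on the half-line can be written as $\tilde p=|f_1|^2+\xi|f_2|^2$, with polynomials $f_1$ and $f_2$~\cite{Szego}. Here $\deg f_1\le d-1$, so $F=f_1/\prod_k(\xi+a_k)$ lies in the span of the functions $1/(\xi+a_k)$. Let $\phi_1,\dots,\phi_d$ be a real orthonormal basis of this span on $[0,\infty)$. The Cauchy--Schwarz inequality gives
\[
\tilde\rho(0)=|F(0)|^2\le K\int_0^\infty|F|^2\dd\xi\le K\int_0^\infty\tilde\rho\,\dd\xi,
\]
where $K=\sum_k\phi_k(0)^2$. Equality holds for $\tilde\rho=F^2$ with $F=\sum_k\phi_k(0)\phi_k$. It remains to bound $K$.

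The number $K$ is the density at $\xi=0$ of $d$ fermions filling the orbitals $\phi_k$. Their Slater determinant is a Cauchy determinant, so their normalized joint distribution is
\begin{equation}
\mathcal P\propto\frac{\prod_{i<l}(\xi_i-\xi_l)^2}{\prod_{i,k}(\xi_i+a_k)^2}.
\end{equation}
We use the integration by parts that gives the loop equation of random matrix theory~\cite{Johansson}. For $\zeta<0$, the boundary at $\xi_i=0$ gives
\[
\sum_i\int\dd^d\xi\,\frac{\partial}{\partial\xi_i}\frac{\mathcal P}{\zeta-\xi_i}=-\frac K\zeta .
\]
Define $G=\sum_i(\zeta-\xi_i)^{-1}$, $J=\sum_k(\zeta+a_k)^{-1}$ and $\mu_k=\langle\sum_i(\xi_i+a_k)^{-1}\rangle$. Carrying out the derivative and using partial fractions turns the left side into $\langle G^2\rangle-2J\langle G\rangle-2\sum_k\mu_k/(\zeta+a_k)$. Therefore
\begin{equation}
\langle(G-J)^2\rangle=J^2+\sum_k\frac{2\mu_k}{\zeta+a_k}-\frac K\zeta .\label{eq:loop}
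\end{equation}
As $\zeta\to-\infty$, both $\zeta G$ and $\zeta J$ tend to $d$, and $|\zeta G|\le d$. By dominated convergence, Eq.~\eqref{eq:loop} is $o(\zeta^{-2})$.

Set $\zeta=-w^2$, and let $H(w)$ be $w^2$ times the right side of Eq.~\eqref{eq:loop}. This rational function is nonnegative for real $w$, vanishes at infinity, and has $H(0)=K$. Its only poles are at $w=\pm\sqrt{a_k}$, with leading terms $\frac14(w\mp\sqrt{a_k})^{-2}$. A polynomial nonnegative on the real line is the squared modulus of a polynomial. Applying this to the numerator of $H$ gives
\[
H(w)=\Big|\sum_{k,\pm}\frac{e_{k\pm}}{w\mp\sqrt{a_k}}\Big|^2,\qquad|e_{k\pm}|=\frac12 .
\]
At $w=0$ we obtain $\sqrt K\le\sum_ka_k^{-1/2}$, which proves Eq.~\eqref{eq:lemma}.

If all $a_k$ tend to $a$, the variable $\xi/(\xi+a)$ maps the $\phi_k$ to Legendre polynomials. Then $K=\sum_{k=0}^{d-1}(2k+1)/a=d^2/a$, and the bound is attained.

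For a lower bound with arbitrary $a_k$, note that the vanishing of the $1/\zeta$ term in Eq.~\eqref{eq:loop} gives $K=2\sum_k\mu_k$. This is the mean of a decreasing function of the $\xi_i$. On the ordered region $\xi_1<\dots<\xi_d$, we have $\partial_i\partial_l\log\mathcal P>0$ for $i\ne l$. By the FKG inequality~\cite{FKG}, increasing and decreasing functions are then negatively correlated. Reweighting $\mathcal P$ by $\prod_i\sqrt{\xi_i}$ can thus only lower the mean. The reweighted mean is $-\sum_k\partial\log Z/\partial a_k$, where the normalization integral is
\begin{align*}
Z&\propto\frac{\det\big[\pi/(\sqrt{a_k}+\sqrt{a_l})\big]}{\prod_{k<l}(a_k-a_l)^2}\\
&\propto\prod_ka_k^{-1/2}\prod_{k<l}(\sqrt{a_k}+\sqrt{a_l})^{-4}.
\end{align*}
Differentiating, we find
\[
K\ge\Big(\sum_ka_k^{-1/2}\Big)^2-\sum_k\frac1{2a_k}\ge\frac12\Big(\sum_ka_k^{-1/2}\Big)^2 .
\]
With $1/a_k=1/Q_1+1/M_k^2$, this is the value $R^2/2$ quoted in the text.

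\begin{thebibliography}{99}
\bibitem{Majorana} E.~Majorana, Nuovo Cim. \textbf{14}, 171 (1937).
\bibitem{Minkowski} P.~Minkowski, Phys. Lett. B \textbf{67}, 421 (1977).
\bibitem{MV} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D \textbf{34}, 1642 (1986).
\bibitem{LLL} P.~Li, Z.~Liu and K.-F.~Lyu, JHEP \textbf{03}, 231 (2023), arXiv:2301.07117.
\bibitem{Kwok} T.~H.~Kwok, L.~Li, T.~Liu and A.~Rock, arXiv:2301.05177.
\bibitem{Petcov} S.~T.~Petcov, Phys. Lett. B \textbf{139}, 421 (1984).
\bibitem{dAAS} F.~del Aguila and J.~A.~Aguilar-Saavedra, JHEP \textbf{05}, 026 (2005), hep-ph/0503026.
\bibitem{Hernandez} P.~Hern\'andez, J.~Jones-P\'erez and O.~Suarez-Navarro, Eur. Phys. J. C \textbf{79}, 220 (2019).
\bibitem{MM} O.~Mikulenko and M.~Marinichenko, JHEP \textbf{01}, 032 (2024), arXiv:2309.16837.
\bibitem{Mekala} K.~M\k{e}ka{\l}a, J.~Reuter and A.~F.~\.Zarnecki, arXiv:2312.05223.
\bibitem{OP} T.~Okawa and S.~T.~Petcov, arXiv:2610.21886.
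\bibitem{CCL} Q.-H.~Cao, K.~Cheng and Y.~Liu, arXiv:2403.06561.
\bibitem{dG} A.~de Gouv\^ea, P.~J.~Fox, B.~J.~Kayser and K.~J.~Kelly, arXiv:2104.05719 and arXiv:2109.10358.
\bibitem{CL} G.~F.~Chew and F.~E.~Low, Phys. Rev. \textbf{113}, 1640 (1959).
\bibitem{MacM} S.~W.~MacDowell and A.~Martin, Phys. Rev. \textbf{135}, B960 (1964).
\bibitem{SR} V.~Singh and S.~M.~Roy, Phys. Rev. Lett. \textbf{24}, 28 (1970).
\bibitem{LiaoMa} Y.~Liao and X.-D.~Ma, Phys. Rev. D \textbf{96}, 015012 (2017).
\bibitem{KM} E.~J.~Konopinski and H.~M.~Mahmoud, Phys. Rev. \textbf{92}, 1045 (1953).
\bibitem{KF} E.~A.~Kuraev and V.~S.~Fadin, Sov. J. Nucl. Phys. \textbf{41}, 466 (1985).
\bibitem{Szego} G.~Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (AMS, Providence, 1975), Chaps.~I and VII.
\bibitem{CD} P.~Chunaev and V.~Danchenko, arXiv:1611.03485.
\bibitem{KNT} S.~Kalmykov, B.~Nagy and V.~Totik, arXiv:1610.06706.
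\bibitem{Johansson} K.~Johansson, Duke Math. J. \textbf{91}, 151 (1998).
\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971); for continuous variables, S.~Karlin and Y.~Rinott, J. Multivariate Anal. \textbf{10}, 467 (1980).
\end{thebibliography}

\end{document}
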